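# Fitting Tuple-Generating Dependencies to Data Examples Is co3NExpTime-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the fitting problem for tuple-generating dependencies (TGDs), we are given database instances labelled as positive or negative and look for a TGD, or a finite set of TGDs, that holds in the positive instances and fails in the negative ones. The best known lower bound for either variant is coNExpTime. We prove that the existence of a fitting TGD is co3NExpTime-complete and the existence of a fitting set is co2NExpTime-complete. The smallest fittings can be of triple and double exponential size, respectively. All of these bounds hold for one fixed positive example with unary and binary relations only. We also settle the complexity of fitting GLAV schema mappings, and construct a digraph for which recognising the retracts of its powers is 2NExpTime-complete.

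## 1 Introduction

Deriving a logical specification from labelled data is a long-standing topic in both databases and knowledge representation. In databases, it has been studied for conjunctive queries [Willard, 2010; Barceló and Romero, 2017; ten Cate et al., 2023] and schema mappings [Alexe et al., 2011; ten Cate and Dalmau, 2015]. In knowledge representation, the targets have been description logic concepts [Funk et al., 2019] and, more recently, whole ontologies [Hosemann et al., 2025; Grosser and Lutz, 2026]. A common language for integrity constraints, schema mappings and ontologies is that of *tuple-generating dependencies* (TGDs), also called existential rules. Its *fitting problem* is as follows:

> **Given:** finite sets $E^+$ and $E^-$ of finite database instances.
>
> **Problem:** decide whether some TGD is true in every instance from $E^+$ and false in every instance from $E^-$.

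We denote this problem by $\mathsf{Fit}_{\mathrm{tgd}}$. In its variant $\mathsf{Fit}_{\mathrm{ont}}$, the single TGD is replaced by an *ontology*, that is, a finite set of TGDs.

**Example 1.** An administrator accepts the instance $\{\mathit{teaches}(a,c),\mathit{takes}(b,c)\}$ but rejects both $\{\mathit{teaches}(a,c)\}$ and $\{\mathit{takes}(b,c)\}$. These labels are explained by the ontology
$$\mathit{teaches}(x,y)\to\exists z\,\mathit{takes}(z,y),\qquad \mathit{takes}(x,y)\to\exists z\,\mathit{teaches}(z,y).$$
No single TGD with a non-empty body explains them, as its body would have to be matched in both rejected instances. ⊣

Ten Cate and Dalmau [2015] considered the analogue of $\mathsf{Fit}_{\mathrm{ont}}$ for GLAV schema mappings and placed it between coNExpTime and co2NExpTime. Hosemann et al. [2025] proved that both fitting problems are coNExpTime-complete for guarded, frontier-guarded and frontier-one TGDs. For unrestricted TGDs, their bounds leave a gap of one exponential for $\mathsf{Fit}_{\mathrm{ont}}$ and of two exponentials for $\mathsf{Fit}_{\mathrm{tgd}}$, with the same gaps for the size of fittings.

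In this paper, we close all of these gaps; see Table 1.

| | previously known | this paper |
|---|---|---|
| $\mathsf{Fit}_{\mathrm{tgd}}$ | ≥ coNExpTime, ≤ co3NExpTime | = co3NExpTime |
| $\mathsf{Fit}_{\mathrm{ont}}$ | ≥ coNExpTime, ≤ co2NExpTime | = co2NExpTime |
| GLAV fitting | ≥ coNExpTime, ≤ co2NExpTime | = co2NExpTime |
| smallest fitting TGD | single to triple exponential | triple exponential |
| smallest fitting ontology | single to double exponential | double exponential |

*Table 1: Complexity of fitting and worst-case size of fittings.*

Our lower bounds use one positive example that does not depend on the input. For ontologies and schema mappings, one negative example and a single binary relation are enough. Thus, the third exponential in $\mathsf{Fit}_{\mathrm{tgd}}$ is caused by the number of negative examples, whereas the number of positive ones is irrelevant.

The known upper bounds come from a canonical candidate. Roughly, its body is the direct product of the negative examples, and its head is a product of positive examples with one factor for every match of the body. We show that a path of length $m$ in the body can create in the head a free Boolean algebra with $m$ generators, whose $2^{2^m}$ elements serve as the coordinates of a grid. Matching the head in a negative example then amounts to tiling this grid. One negative example supplies a path of linear length, and a product of negative examples supplies one of exponential length.

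The difficulty is that the factors of the head cannot be chosen freely, as they can in lower bounds for conjunctive queries. A TGD has to hold under *all* matches of its body. Moreover, if the only negative example contains the tiles, then the positive example has to accommodate them too, or there is a trivial fitting. We therefore put a copy of the tiles into the positive example, and add a wildcard element whose use in a match switches the tiling constraints off.

## 2 Further Related Work

Encoding tilings by homomorphisms from direct products goes back to Willard [2010] and was refined by ten Cate and Dalmau [2015]. Their products have polynomially many factors. Expressing monadic guesses and rules by the elements of a target structure is familiar from the work of Feder and Vardi [1998], and rules over free Boolean algebras were studied by Kanellakis et al. [1995]. Describing a long word by an intersection of small automata is also a standard technique [Kozen, 1977]. Our reduction to digraphs uses the oriented paths of Bulín et al. [2015].

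Classes closed under products and retracts have been investigated for posets [Duffus and Rival, 1981] and reflexive graphs [Hell and Rival, 1987] as relational counterparts of varieties of algebras. Kozik [2009] constructed a finite algebra whose variety has a 2ExpTime-complete membership problem. Theorem 10 below is a relational analogue of that result, with 2NExpTime in place of 2ExpTime.

## 3 Preliminaries

An *instance* is a finite relational structure. We use the same letter for an instance and its domain, and call an element *isolated* if it occurs in no fact. A *homomorphism* is a map that preserves all facts. In a *direct product* of instances, a fact holds iff it holds in every coordinate. A *power* $I^Y$ is a product of copies of $I$ indexed by a finite non-empty set $Y$. An instance $I$ is a *retract* of $J$ if there are homomorphisms $e\colon I\to J$ and $r\colon J\to I$ with $r\circ e=\mathrm{id}$.

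A *TGD* is a sentence $\forall\bar x\bar y\,(\varphi(\bar x,\bar y)\to\exists\bar z\,\psi(\bar x,\bar z))$. Its *body* $\varphi$ and *head* $\psi$ are conjunctions of relational atoms, without constants or equality, in which the displayed variables occur. The variables $\bar x$ are the *frontier* variables and $\bar z$ the *existential* ones. A *match* of a conjunction in $I$ is an assignment that makes it true in $I$. A TGD or an ontology *fits* an *example set* $(E^+,E^-)$ if it is true in all members of $E^+$ and in no member of $E^-$. If $E^-$ is a singleton, then every fitting ontology contains a fitting TGD, and so our two problems coincide.

Let $\exp_1(n)=2^n$ and $\exp_{\ell+1}(n)=2^{\exp_\ell(n)}$. The class $\ell$NExpTime consists of the languages accepted nondeterministically in time $\exp_\ell(\mathrm{poly}(n))$.

**Theorem 2** [Hosemann et al., 2025]**.** *$\mathsf{Fit}_{\mathrm{ont}}$ is in co2NExpTime and $\mathsf{Fit}_{\mathrm{tgd}}$ is in co3NExpTime. If a fitting ontology (respectively, TGD) exists, then there is one of at most double (respectively, triple) exponential size.*

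A *domino system* is a finite set $\Delta$ of *tiles* with relations $H,V\subseteq\Delta^2$. Let $\Delta_\Box=\Delta\cup\{\Box\}$, where $\Box$ stands for 'any tile'. An *initial condition* is a word $\boldsymbol d=d_0\dots d_n$ over $\Delta_\Box$ with $n\ge1$ and $d_n=\Box$. For $K>n$, a *$K$-tiling for $\boldsymbol d$* is a map $\tau\colon\mathbb Z_K^2\to\Delta$ such that

- $(\tau(x,y),\tau(x+1,y))\in H$ and $(\tau(x,y),\tau(x,y+1))\in V$, for all $x,y\in\mathbb Z_K$;
- $\tau(i,0)=d_i$ whenever $d_i\in\Delta$.

The next lemma follows from the standard encoding of Turing machines by tilings. All lemmas are proved in the appendix.

**Lemma 3.** *There is a domino system with the following properties.*

*(i) For $\ell\in\{2,3\}$ and any language in $\ell$NExpTime, there is a polynomial-time map from inputs to initial conditions $d_0\dots d_n$ such that, for every $K\ge\exp_\ell(n)$, a $K$-tiling exists iff the input belongs to the language.*

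*(ii) There are tiles $\mathbf 0,\mathbf 1,\mathbf 2$ that occur in $H$ exactly in the pairs $(\mathbf 0,\mathbf 1),(\mathbf 1,\mathbf 2),(\mathbf 2,\mathbf 0)$, and in $V$ exactly in the pairs $(\mathbf 0,\mathbf 0),(\mathbf 1,\mathbf 1),(\mathbf 2,\mathbf 2)$.*

We fix this domino system for the rest of the paper.

## 4 Tilings in Direct Powers

We begin with two fixed instances $D$ and $T$ such that suitable homomorphisms from a power of $D$ to $T$ encode tilings. They interpret nine *work symbols*: unary $\mathsf{Root}$ and $\mathsf{Origin}$, and binary $\mathsf{Low}$, $\mathsf{High}$, $\mathsf{Leaf}$, $\mathsf{Same}$, $\mathsf{Hor}$, $\mathsf{Ver}$ and $\mathsf{Next}$.

The elements of $D$ are the tuples $(x,y,a,b,z,u)\in\{0,1\}^6$. We put $\mu=a\lor(b\land\neg z)$ and write $\mathrm{inc}(a,b,x,x')$ for the condition
$$(x,x')=(1,0)\ \text{ if } a=1,\qquad (x,x')=(0,1)\ \text{ if } (a,b)=(0,1),\qquad x'=x\ \text{ if } a=b=0.$$

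The elements of $T$ are the triples $(t,d,F)$ with a tile $t\in\Delta$, a *mark* $d\in\Delta_\Box\cup\{\bot\}$ and a set of *flags* $F\subseteq\{\mathsf{int},\mathsf{unit},\mathsf{row}\}$ such that
$$\mathsf{row}\in F\ \text{ and }\ d\in\Delta\quad\text{imply}\quad t=d. \tag{1}$$
The relations are defined in Table 2.

| symbol | holds in $D$ iff | holds in $T$ iff |
|---|---|---|
| $\mathsf{Root}$ | $(a,b,z)=(0,1,0)$ | $\mathsf{int}\in F$ |
| $\mathsf{Low}$ | $(a',b',z')=(a,\mu,u)$ | $d\ne\bot$ and $\mathsf{int}\in F$ imply $\mathsf{int}\in F'$ |
| $\mathsf{High}$ | $(a',b',z')=(\mu,b,u)$ | $d\ne\bot$ and $\mathsf{int}\in F$ imply $\mathsf{int}\in F'$ |
| $\mathsf{Leaf}$ | $z=1$ and $(a',b')=(a,b)$ | $\mathsf{int}\in F$ implies $\mathsf{unit}\in F'$ |
| $\mathsf{Same}$ | $(x',y')=(x,y)$ | $t'=t$ |
| $\mathsf{Hor}$ | $\mathrm{inc}(a,b,x,x')$ and $y'=y$ | $\mathsf{unit}\in F$ implies $(t,t')\in H$ |
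| $\mathsf{Ver}$ | $\mathrm{inc}(a,b,y,y')$ and $x'=x$ | $\mathsf{unit}\in F$ implies $(t,t')\in V$ |
| $\mathsf{Origin}$ | $(x,y,z)=(0,0,0)$ | $\mathsf{row}\in F$ |
| $\mathsf{Next}$ | $\mathrm{inc}(a,b,x,x')$ and $(y',z')=(y,u)$ | $d\ne\bot$ and $\mathsf{row},\mathsf{unit}\in F$ imply $\mathsf{row}\in F'$ |

*Table 2: The instances $D$ and $T$. Primed letters refer to the second argument.*

Let $m\ge1$, $X=\{0,1\}^m$ and $K=2^{2^m}$. We read $\alpha=\alpha_1\dots\alpha_m\in X$ as a binary number with the most significant bit $\alpha_1$, and identify a set $x\subseteq X$ with the number $\sum_{\alpha\in x}2^\alpha\in\mathbb Z_K$. The elements of the power $W=D^X$ are regarded as tuples $(x,y,a,b,z,u)$ of subsets of $X$.

With the convention that $\alpha_0=0$ and $\alpha_{m+1}=1$, let
$$Z_i=\{\alpha\in X\mid\alpha_i=1\}\quad(0\le i\le m+1),$$
$$G_i=\{(x,y,a,b,z,u)\in W\mid z=Z_i,\ u=Z_{i+1}\}\quad(0\le i\le m).$$
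Thus $Z_0=\emptyset$, $Z_{m+1}=X$, and the $Z_i$ are pairwise distinct.

Given $\lambda\colon\{0,\dots,m\}\to\Delta_\Box\cup\{\bot\}$ and $W'\subseteq W$, a *$\lambda$-colouring* of $W'$ is a homomorphism from the subinstance induced by $W'$ to $T$ that gives the mark $\lambda(i)$ to all elements of $G_i\cap W'$, for every $i$.

**Lemma 4.** *(i) Let $d_0\dots d_n$ be an initial condition with $n\le m$, and let $\lambda(i)=d_{\min(i,n)}$. Then $W$ has a $\lambda$-colouring iff there is a $K$-tiling for $d_0\dots d_n$.*

*(ii) If $\lambda$ takes the value $\bot$, then $W$ has a $\lambda$-colouring.*

*(iii) If $\lambda(0)=\mathbf 0$ and $\lambda(i)=\Box$ for $i>0$, then every $W'\subseteq W$ with $|W'|<K$ has a $\lambda$-colouring.*

The idea is that the marked sets $Z_1,\dots,Z_m$ repeatedly bisect $X$. The flag $\mathsf{int}$ records the resulting intervals $b\setminus a$, and $\mathsf{unit}$ records those obtained at the last step. These are exactly the pairs $(a,b)$ needed to increment a number modulo $K$. The flag $\mathsf{row}$ writes the initial condition into the first row.

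**Example 5.** For $m=2$, we have $X=\{0,1,2,3\}$, $Z_1=\{2,3\}$ and $Z_2=\{1,3\}$. Taking the upper half of $(\emptyset,X)$ with respect to $Z_1$, and then the lower half with respect to $Z_2$, gives $(a,b)=(\{0,1\},\{0,1,2\})$. For this pair, $\mathrm{inc}$ turns $x=\{0,1,3\}$, the number 11, into $x'=\{2,3\}$, the number 12. ⊣

## 5 Fitting with a Fixed Positive Example

We now come to our main result.

**Theorem 6.** *There is an instance $P$, with unary and binary relations only, for which the following hold.*

*(i) $\mathsf{Fit}_{\mathrm{ont}}$ is co2NExpTime-complete, even if $E^+=\{P\}$ and $E^-$ is a singleton.*

*(ii) $\mathsf{Fit}_{\mathrm{tgd}}$ is co3NExpTime-complete, even if $E^+=\{P\}$.*

*(iii) For every $n\ge1$, there is an example set with $O(n)$ facts that has a fitting ontology, but none with fewer than $\exp_2(n)$ variables. There is also one with $O(n^2)$ facts that has a fitting TGD, but none with fewer than $\exp_3(n)$ variables. In both, $E^+=\{P\}$.*

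In addition to the work symbols, we use a binary *link* $\mathsf L$ and four *position symbols*: unary $\mathsf{Start}$ and $\mathsf{End}$, and binary $\mathsf{Succ}_0$ and $\mathsf{Succ}_1$. The facts for the last two are called *edges*.

**The positive example.** The instance $P$ is the disjoint union of $D$ and $T$, extended with *position elements*. These are the *wildcard* $*$ and all pairs $(s,d)$ with $s\in\{0,1\}^2\cup\{o\}$ and $d\in\Delta_\Box$, where $o$ is a fresh symbol. The additional facts are:

- all facts with a position symbol whose arguments are position elements and include $*$;
- both edges from $(s,d)$ to $(s',d')$, if either $s=o$, or $s,s'\in\{0,1\}^2$ and the second bit of $s$ is the first bit of $s'$;
- $\mathsf{Start}$ at $(s,d)$ for $s\in\{(0,0),(0,1)\}$, and $\mathsf{End}$ at $(s,d)$ for $s\in\{(0,1),(1,1),o\}$;
- links from $*$ to all elements of $T$;
- links from $(s,d)$ to all elements of $T$ with mark $d$ and, if $s\neq o$, to all elements of $D$ with $(z,u)=s$.

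A walk from $\mathsf{Start}$ to $\mathsf{End}$ that avoids $*$ thus spells out a bit string.

**The negative examples.** Let $\boldsymbol d=d_0\dots d_n$ be an initial condition. We first define instances $C_0,\dots,C_k$ over the position symbols, in two versions.

In the *short version*, $k=0$ and $m=n$. The instance $C_0$ has the domain $\{0,\dots,n\}$, both edges from $i$ to $i+1$ for $i<n$, and the facts $\mathsf{Start}(0)$ and $\mathsf{End}(n)$.

In the *long version*, $k=n$ and $m=n2^n$. We add to $C_0$ both edges from $n$ to $n$ and the fact $\mathsf{End}(n-1)$. For $1\le j\le n$, the instance $C_j$ is an automaton that checks the $j$th bit of a binary counter. Its elements are $\mathit{end}$ and the triples $(l,\beta,\gamma)\in\{1,\dots,n\}\times\{0,1\}^2$. The symbol $\mathsf{Start}$ holds only at $(1,0,1)$, and $\mathsf{End}$ only at $\mathit{end}$, which has no outgoing edges. A $\mathsf{Succ}_c$-edge leaves $(l,\beta,\gamma)$ iff $l\ne j$ or $c=\beta$. Its unique target is
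$$\begin{cases}(l+1,\beta',\gamma\land c)&\text{if } l<n,\\ (1,\beta',1)&\text{if } l=n\text{ and }\gamma\land c=0,\\ \mathit{end}&\text{if } l=n\text{ and }\gamma\land c=1,\end{cases}$$
where $\beta'=\beta\oplus\gamma$ if $l=j$, and $\beta'=\beta$ otherwise.

**Lemma 7.** *In both versions, $C=C_0\times\dots\times C_k$ contains distinct elements $q_0,\dots,q_m$ such that*

- *$q_0$ is the only element of $C$ with $\mathsf{Start}$, and $q_m$ is the only $q_i$ with $\mathsf{End}$;*
- *for $i<m$, some edge leaves $q_i$ and all such edges end in $q_{i+1}$, while no edge leaves $q_m$;*
- *the $C_0$-coordinate of $q_i$ is $\min(i,n)$.*

Let $N$ be the disjoint union of $C_0$ and $T$, extended with an element $*$ and the following facts:

- all facts with a position symbol whose arguments lie in $C_0\cup\{*\}$ and include $*$;
- links from $*$ to all elements of $T$, and from each $i\in C_0$ to all elements of $T$ with mark $d_i$.

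Our example set is
$$E_{\boldsymbol d}=(\{P\},\{N,C_1,\dots,C_k\}).$$
It is computable in polynomial time, and has $O(n)$ facts in the short version and $O(n^2)$ facts in the long one. The instances $C_1,\dots,C_k$ serve only to restrict the body of a fitting TGD, which must have a match in each of them.

The next lemma ensures that head atoms without existential variables cannot distinguish $N$ from $P$.

**Lemma 8.** *If $R(\bar a)$ is false in $N$, then $R(h(\bar a))$ is false in $P$ for some homomorphism $h\colon N\to P$. In the short version, this also holds when $R$ is equality.*

Let $X$, $K$ and $W$ be as in Section 4 for the chosen $m$, and let $\lambda(i)=d_{\min(i,n)}$. We obtain the following fitting criterion.

**Lemma 9.** *(i) If $W$ has no $\lambda$-colouring, then some TGD fits $E_{\boldsymbol d}$.*

*(ii) If a TGD with $p$ existential variables fits $E_{\boldsymbol d}$, then some $W'\subseteq W$ with $|W'|\le p$ has no $\lambda$-colouring.*

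*Proof of Theorem 6.* The upper bounds are given by Theorem 2. A restriction of a $\lambda$-colouring is a $\lambda$-colouring, so Lemmas 4 (i) and 9 yield
$$\text{some TGD fits }E_{\boldsymbol d}\quad\text{iff}\quad\text{there is no $K$-tiling for }\boldsymbol d. \tag{2}$$
In the short version, $K=\exp_2(n)$ and $N$ is the only negative example. In the long version, $K=\exp_2(n2^n)\ge\exp_3(n)$. Hence (i) and (ii) follow from Lemma 3 (i).

For (iii), take $\boldsymbol d=\mathbf 0\,\Box^n$. The first row of a $K$-tiling would have to count modulo 3, which is impossible because $K$ is a power of 2. By (2), a fitting TGD exists. By Lemmas 4 (iii) and 9 (ii), every fitting TGD has at least $K$ existential variables. In the short version, every fitting ontology contains such a TGD. ∎

## 6 Fitting over Digraphs

The double exponential complexity bound holds already for *digraphs*, that is, instances with a single binary relation.

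**Theorem 10.** *There is a digraph $P'$ such that*

*(i) deciding whether a given digraph is a retract of a power of $P'$ is 2NExpTime-complete;*

*(ii) $\mathsf{Fit}_{\mathrm{ont}}$ is co2NExpTime-complete, even if $E^+=\{P'\}$ and $E^-$ consists of one digraph.*

The two parts are connected by a standard observation. We say that $J$ *separates* $I$ if there is a homomorphism $I\to J$ and any two distinct elements of $I$ have distinct images under some such homomorphism.

**Lemma 11.** *An instance $I$ without isolated elements is a retract of a power of $J$ iff $J$ separates $I$ and every TGD true in $J$ is true in $I$.*

We encode instances over the schema of Section 5 by digraphs. Let $R_1,\dots,R_\nu$ list equality, the binary relations, and the diagonals $\{(a,a)\mid A(a)\}$ of the unary relations $A$. For elements $a,b$ of an instance, put $S(a,b)=\{l\mid R_l(a,b)\}$.

Following Bulín et al. [2015], we associate with each $S\subseteq\{1,\dots,\nu\}$ an oriented path $Q_S$ from $c_0$ to $c_{\nu+2}$. It consists of the edges $c_0\to c_1$ and $c_{\nu+1}\to c_{\nu+2}$ together with, for $1\le l\le\nu$,
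$$c_l\to c_{l+1}\ \text{ if } l\in S,\qquad\qquad c_l\to p_l\leftarrow v_l\to c_{l+1}\ \text{ if } l\notin S.$$
The digraph $\Gamma(I)$ has two components. Its *main component* has vertices $a$ and $a'$ for every $a\in I$ and, for all $a,b\in I$, a fresh copy of $Q_{S(a,b)}$ from $a$ to $b'$, called the *gadget* of $(a,b)$. The other component, the *spare path*, is a directed path with $\nu+1$ edges.

**Lemma 12.** *Let $N$ be as in the short version. Then $\Gamma(P)$ separates $\Gamma(N)$. Moreover, $N$ is a retract of a power of $P$ iff $\Gamma(N)$ is a retract of a power of $\Gamma(P)$.*

*Proof of Theorem 10.* Let $P'=\Gamma(P)$ and use the short version. By Lemma 8, $P$ separates $N$. So, by (2) and Lemma 11, there is a $K$-tiling for $\boldsymbol d$ iff $N$ is a retract of a power of $P$. By Lemma 12, this holds iff $\Gamma(N)$ is a retract of a power of $P'$. By Lemmas 11 and 12, that is the case iff no TGD fits $(\{P'\},\{\Gamma(N)\})$. This gives both lower bounds.

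For the upper bound in (i), let $I$ be the input digraph and $Y$ the set of all homomorphisms $I\to P'$. We reject if $Y=\emptyset$. Any homomorphism from $I$ to a power of $P'$ has its coordinates in $Y$, and so factors through the map $e\colon I\to(P')^Y$ with $e(a)=(h(a))_{h\in Y}$. It therefore suffices to guess a homomorphism $r\colon(P')^Y\to I$ with $r\circ e=\mathrm{id}$, which takes double exponential time. ∎

In the *GLAV fitting problem*, an example is a pair of instances over disjoint source and target schemas. One asks for a finite set of TGDs, with bodies over the source and heads over the target schema, that holds in all positive examples and in no negative one. This problem is in co2NExpTime [ten Cate and Dalmau, 2015].

**Corollary 13.** *GLAV fitting is co2NExpTime-complete, even with one binary relation in each schema, one fixed positive example and one negative example.*

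*Proof.* In Theorem 10 (ii), replace each digraph by the pair formed by a source copy and a target copy of it. A TGD holds in the digraph iff its source-to-target copy holds in the pair. ∎

## 7 Conclusions

We have determined the complexity of fitting unrestricted TGDs, TGD ontologies and GLAV schema mappings, as well as the worst-case size of fitting TGDs and ontologies. Compared with the frontier-guarded case, unrestricted frontiers cost one exponential for ontologies and two for single TGDs, even when the positive example is fixed.

Several questions remain. Our co3NExpTime lower bound uses four unary and ten binary symbols, and we have not transferred it to digraphs. Our fixed examples are large, so it would be interesting to find the least domain size at which the bounds are attained. Another direction is to classify, for each finite instance, the complexity of recognising the retracts of its powers, starting with posets and reflexive graphs.

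# Appendix: Proofs

## A Proofs for Section 3

*Proof of Lemma 3.* We use Theorem 6.1.2 of Börger et al. [1997]. It applies to nondeterministic one-tape Turing machines in a normal form, called simple, which can be assumed for the classes considered here. For every such machine, it provides a domino system and a linear-time map from inputs to words of tiles with two properties:

- if the machine accepts the input within time and space $t$, then, for every $K\ge t+2$, the torus $\mathbb Z_K^2$ has a tiling whose first row begins with that word;
- if the machine does not accept the input, then there is no such tiling for any $K\ge2$.

Apply this theorem to machines for a 2NExpTime-complete and a 3NExpTime-complete language, assuming that inputs are non-empty. Take the disjoint union of the two resulting systems and the three-tile system described in (ii). A tiling of a torus uses tiles from only one of the three parts, and the tile at $(0,0)$ determines which one.

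For (i), reduce the given language to the corresponding complete one and compute the word of tiles. Then append polynomially many symbols $\Box$, at least one, so that $\exp_\ell(n)\ge t+2$ for the time and space bound $t$ of the machine. ∎

## B Proofs for Section 4

Define sets $\Pi_0,\dots,\Pi_{m+1}$ of pairs of subsets of $X$ by $\Pi_0=\{(\emptyset,X)\}$ and
$$\Pi_{i+1}=\{(a,\mu),(\mu,b)\mid (a,b)\in\Pi_i,\ \mu=a\cup(b\setminus Z_i)\}.$$
Write $[l]$ for $\{\alpha\in X\mid\alpha<l\}$. We claim that, for $0\le i\le m$,
$$\Pi_{i+1}=\{([l\,2^{m-i}],[(l+1)2^{m-i}])\mid 0\le l<2^i\}\cup\{(X,X)\}.$$
For $i=0$, this holds because $Z_0=\emptyset$. For the induction step, let $i<m$. In the $l$th pair $(a,b)$ of $\Pi_{i+1}$, the set $b\setminus a$ consists of the strings whose first $i$ bits spell $l$. Those outside $Z_{i+1}$ form its lower half, so $\mu$ is the midpoint of the pair. The pair $(X,X)$ only reproduces itself. This proves the claim.

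In particular, $\Pi_{m+1}$ consists of the pairs $([l],[l+1])$ with $l<2^m$ and the pair $(X,X)$. For $([l],[l+1])$, the condition $\mathrm{inc}$, read coordinatewise, says that the bits below $l$ change from 1 to 0, bit $l$ changes from 0 to 1, and the other bits are unchanged. For $(X,X)$, it says that $x=K-1$ and $x'=0$. Hence
$$x'=x+1\text{ in }\mathbb Z_K\quad\text{iff}\quad\mathrm{inc}(a,b,x,x')\text{ for some }(a,b)\in\Pi_{m+1}. \tag{3}$$

*Proof of Lemma 4.* **From colourings to tilings.** Let $\lambda$ be as in (i), and fix a $\lambda$-colouring of $W$. No element of any $G_i$ has the mark $\bot$.

We show by induction on $i\le m+1$ that every element with $(a,b)\in\Pi_i$ and $z=Z_i$ has the flag $\mathsf{int}$. For $i=0$, this is enforced by $\mathsf{Root}$. An element with $(a',b')\in\Pi_{i+1}$ and $z'=Z_{i+1}$ is a $\mathsf{Low}$- or $\mathsf{High}$-successor of an element of $G_i$ with $(a,b)\in\Pi_i$, and so inherits the flag. As $Z_{m+1}=X$, the relation $\mathsf{Leaf}$ now gives the flag $\mathsf{unit}$ to every element with $(a,b)\in\Pi_{m+1}$.

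By $\mathsf{Same}$, the tile of an element depends only on $(x,y)$. Call it $\tau(x,y)$. By (3), $\mathsf{Hor}$ and $\mathsf{Ver}$, the map $\tau$ respects $H$ and $V$.

Finally, every element with $(x,y,z)=(i,0,Z_i)$, for $i\le m$, has the flag $\mathsf{row}$. For $i=0$, this is enforced by $\mathsf{Origin}$. For the induction step, apply $\mathsf{Next}$ to the element of $G_i$ with $(x,y)=(i,0)$ whose pair $(a,b)\in\Pi_{m+1}$ increments $i$. Applying (1) to an element of $G_i$ with $(x,y)=(i,0)$, we get $\tau(i,0)=d_i$ whenever $d_i\in\Delta$. So $\tau$ is a $K$-tiling for $d_0\dots d_n$.

**Constructing colourings.** Now let $\lambda$ be arbitrary. Let $j$ be the least index with $\lambda(j)=\bot$, or $j=m+1$ if there is none. Take any map $\tau\colon\mathbb Z_K^2\to\Delta$ such that $\tau(i,0)=\lambda(i)$ whenever $\lambda(i)\in\Delta$. Such maps exist because $K>m+1$. For $w=(x,y,a,b,z,u)$, define $\kappa_\tau(w)$ as follows:

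- its tile is $\tau(x,y)$;
- its mark is $\lambda(i)$ if $w\in G_i$, and $\bot$ if $w$ is in no $G_i$;
- it has $\mathsf{int}$ iff $z=Z_i$ and $(a,b)\in\Pi_i$, for some $i\le j$;
- it has $\mathsf{unit}$ iff $j=m+1$ and $(a,b)\in\Pi_{m+1}$;
- it has $\mathsf{row}$ iff $(x,y,z)=(i,0,Z_i)$, for some $i\le m+1$.

The $Z_i$ are distinct, so $\kappa_\tau(w)$ is well defined and satisfies (1). The relations $\mathsf{Root}$, $\mathsf{Origin}$ and $\mathsf{Same}$ are preserved by definition. We check the remaining facts $R(w,w')$ of $W$.

- Let $R$ be $\mathsf{Low}$ or $\mathsf{High}$, and let $w$ have $\mathsf{int}$ and a mark other than $\bot$. Then $w\in G_i$ and $(a,b)\in\Pi_i$ for some $i<j$. So $z'=Z_{i+1}$ and $(a',b')\in\Pi_{i+1}$, and $w'$ has $\mathsf{int}$.
- Let $R=\mathsf{Leaf}$, and let $w$ have $\mathsf{int}$. As $z=Z_{m+1}$, we get $j=m+1$ and $(a,b)\in\Pi_{m+1}$. So $w'$ has $\mathsf{unit}$.
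- Let $R=\mathsf{Next}$, and let $w$ have $\mathsf{row}$, $\mathsf{unit}$ and a mark other than $\bot$. Then $w\in G_i$ and $(x,y)=(i,0)$ for some $i\le m$. By (3), $(x',y',z')=(i+1,0,Z_{i+1})$, and so $w'$ has $\mathsf{row}$.
- Let $R$ be $\mathsf{Hor}$ or $\mathsf{Ver}$, and let $w$ have $\mathsf{unit}$. By (3), $(x',y')$ is $(x+1,y)$ or $(x,y+1)$, respectively. The fact is preserved iff $\tau$ satisfies the tiling constraint for these two cells.

For the remaining direction of (i), let $\tau$ be the given tiling. For (ii), any $\tau$ as above will do, since no element has $\mathsf{unit}$.

For (iii), choose $x_0\in\{0,\dots,K-1\}$ that is not the $x$-component of any element of $W'$. For $0\le x<K$, let $\tau(x,y)$ be the tile $x\bmod 3$ if $x\le x_0$, and the tile $(x-K)\bmod3$ if $x>x_0$. Then $\tau(0,0)=\mathbf 0$, and the only constraints that can fail are the horizontal ones leaving column $x_0$. So the restriction of $\kappa_\tau$ to $W'$ is a $\lambda$-colouring. ∎

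## C Proofs for Section 5

*Proof of Lemma 7.* In the short version, take $q_i=i$. In the long version, every factor has exactly one $\mathsf{Start}$-element and at most one $\mathsf{Succ}_c$-edge leaving each element. The factor $C_0$ always allows both values of $c$, and is in the state $\min(i,n)$ after $i$ steps.

Suppose each $C_j$ with $j\ge1$ is in the state $(1,\beta_j,1)$, where $\beta_1,\dots,\beta_n$ are the bits of a number $r$, least significant first. This holds initially, with $r=0$. In the $l$th of the next $n$ steps, $C_l$ allows only $c=\beta_l$, while the other factors allow both values. Before that step, $\gamma=\beta_1\land\dots\land\beta_{l-1}$. So $C_l$ replaces $\beta_l$ by the $l$th bit of $r+1$.

After these $n$ steps, the counters are in the corresponding states for $r+1$ if $r<2^n-1$, and all are in $\mathit{end}$ otherwise. Hence there is a unique maximal walk from the $\mathsf{Start}$-element of $C$. It has $n2^n$ steps, and only its last element satisfies $\mathsf{End}$. It repeats no element, since it is finite and each element determines the next. ∎

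*Proof of Lemma 8.* Consider bit sequences $\beta_0,\dots,\beta_{n+1}$ with $\beta_0=0$ and $\beta_{n+1}=1$, where the long version also requires $\beta_n=1$. All other bits are free. Each such sequence defines a homomorphism $h\colon N\to P$ that is the identity on $T\cup\{*\}$ and sends $i\in C_0$ to $((\beta_i,\beta_{i+1}),d_i)$.

Comparing the definitions of $N$ and $P$, we see that $h$ sends every false atom to a false atom, except possibly when the atom has a position symbol and all its arguments lie in $C_0$. For those atoms, we choose the bits as follows.

- If $\mathsf{Start}(i)$ is false, then $i>0$, and we take $\beta_i=1$.
- If $\mathsf{End}(i)$ is false, then $\beta_{i+1}$ is free, and we take $\beta_{i+1}=0$.
- If $\mathsf{Succ}_c(i,j)$ is false, then $j\neq i+1$, and we need $\beta_j\ne\beta_{i+1}$. This is impossible only if both bits are prescribed and equal. That happens only for $i=j=n$ in the long version, where the atom is true.

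In the short version, distinct $i,j\in C_0$ are separated by taking $\beta_i\ne\beta_j$. All other pairs of distinct elements are separated by every such $h$. ∎

*Proof of Lemma 9 (i).* Consider the following TGD. Its body consists of all facts of $C$ over $q_0,\dots,q_m$, with the $q_i$ regarded as variables. Its existential variables are the elements of $W$. Its head consists of all facts of $W$ and the atoms $\mathsf L(q_i,w)$, for $i\le m$ and $w\in G_i$.

The TGD is false in each $C_j$ with $j\ge1$, because the projection to $C_j$ matches the body and $C_j$ has no links. In $N$, the body has the match $q_i\mapsto\min(i,n)$. An extension to the head would send every $w$ into $T$, because of the atom $\mathsf{Same}(w,w)$, and would be a $\lambda$-colouring of $W$. So the TGD is false in $N$.

Now let $h$ be any match of the body in $P$. All $h(q_i)$ are position elements, and we write $h(q_i)=(s_i,e_i)$ if $h(q_i)\neq*$.

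Suppose first that $h$ avoids $*$. By $\mathsf{Start}$, $s_0$ is a pair of bits beginning with 0. Following the edges, we see that all $s_i$ are pairs of bits and that consecutive pairs overlap. By $\mathsf{End}$, $s_m$ ends with 1. Thus, there is $\alpha\in X$ with $s_i=(\alpha_i,\alpha_{i+1})$ for all $i$. The projection of $W=D^X$ to the coordinate $\alpha$ extends $h$ to a match of the head.

Suppose next that $h$ uses $*$. Put $\lambda'(i)=\bot$ if $h(q_i)=*$, and $\lambda'(i)=e_i$ otherwise. By Lemma 4 (ii), $W$ has a $\lambda'$-colouring, and this colouring extends $h$ to a match of the head. So the TGD is true in $P$. ∎

*Proof of Lemma 9 (ii).* Suppose a TGD with body $\varphi$, head $\psi$ and $p$ existential variables fits $E_{\boldsymbol d}$. Choose a match $g_0$ of $\varphi$ in $N$ that cannot be extended to $\psi$, and a match $g_j$ of $\varphi$ in each $C_j$ with $j\ge1$. Call a body variable $v$ *proper* if $g_0(v)\in C_0$, and in that case let $g(v)=(g_0(v),\dots,g_k(v))\in C$.

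**Matches in $P$.** For each $\alpha\in X$, put
$$h_\alpha(v)=\begin{cases} g_0(v)&\text{if $v$ is not proper},\\ ((\alpha_i,\alpha_{i+1}),d_{g_0(v)})&\text{if $v$ is proper and } g(v)=q_i,\\ (o,d_{g_0(v)})&\text{if $v$ is proper and } g(v)\notin\{q_0,\dots,q_m\}.\end{cases}$$
We claim that $h_\alpha$ is a match of $\varphi$ in $P$. Work atoms, links, and position atoms with a variable sent to $*$ hold under $h_\alpha$ because they hold under $g_0$. Any other atom is a position atom over proper variables, and so holds in $C$ under $g$. For these, we apply Lemma 7.

- For $\mathsf{Start}(v)$, we have $g(v)=q_0$, and $\alpha_0=0$.
- For $\mathsf{End}(v)$, either $g(v)=q_m$, and $\alpha_{m+1}=1$, or the first component of $h_\alpha(v)$ is $o$.
- For $\mathsf{Succ}_c(v,v')$, either $(g(v),g(v'))=(q_i,q_{i+1})$ for some $i$, or the first component of $h_\alpha(v)$ is $o$.

In each case, the atom holds in $P$, which proves the claim.

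As the TGD is true in $P$, each $h_\alpha$ extends to a match of $\psi$, which we also denote by $h_\alpha$. Let $h(v)=(h_\alpha(v))_{\alpha\in X}$. In $P$, each argument place of each symbol is filled either only by position elements or only by elements of $D\cup T$. So every variable $v$ of $\psi$ is either a *position variable*, all of whose values $h_\alpha(v)$ are position elements, or a *work variable*, all of whose values lie in $D\cup T$. Let
$$W'=\{h(v)\mid v\text{ is existential and }h(v)\in D^X\}.$$
Then $|W'|\le p$. Suppose, for a contradiction, that $W'$ has a $\lambda$-colouring $\kappa$.

**A match in $N$.** Extend $g_0$ to an assignment $f$ by setting, for every existential variable $v$,
$$f(v)=\begin{cases} *&\text{if $v$ is a position variable},\\ \kappa(h(v))&\text{if } h(v)\in W',\\ h_\alpha(v),\text{ for the least $\alpha$ with }h_\alpha(v)\in T,&\text{otherwise.}\end{cases}$$
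The last line also describes $f$ on the work variables of the frontier, since for these $h_\alpha(v)=g_0(v)\in T$ for all $\alpha$. Thus $f$ sends the work variables to $T$ and the position variables to $C_0\cup\{*\}$. We show that every atom of $\psi$ holds in $N$ under $f$.

1. *Atoms without existential variables.* For every homomorphism $e\colon N\to P$, the map $e\circ g_0$ matches $\varphi$ in $P$. So the atom holds under $e\circ g_0$. By Lemma 8, it holds under $g_0$.

2. *Position atoms with an existential variable.* All arguments are sent to $C_0\cup\{*\}$, and one of them to $*$. So the atom holds.

3. *Work atoms.* No work fact of $P$ joins $D$ to $T$. So the set of those $\alpha$ with $h_\alpha(v)\in T$ is the same for all variables $v$ of the atom. If it is non-empty and $\alpha$ is its least member, then $f$ agrees with $h_\alpha$ on the atom, which therefore holds in $T$. If it is empty, then all variables of the atom are existential and $h$ sends it to a fact over $W'$, which $\kappa$ preserves.

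4. *Links $\mathsf L(v,v')$.* If $f(v)=*$, the atom holds because $f(v')\in T$. Otherwise $v$ is a proper frontier variable, and we must show that $f(v')$ has the mark $d_{g_0(v)}$. Every value $h_\alpha(v')$ that lies in $T$ has this mark, so we are done if there is such a value. If there is none, then $h(v')\in W'$. The elements $(o,d)$ have no links to $D$, and so $g(v)=q_i$ for some $i$. It follows that $h_\alpha(v')$ has $(z,u)=(\alpha_i,\alpha_{i+1})$ for every $\alpha$, that is, $h(v')\in G_i$. Hence $\kappa(h(v'))$ has the mark $\lambda(i)=d_{\min(i,n)}=d_{g_0(v)}$.

Thus $f$ extends $g_0$ to a match of $\psi$, contrary to the choice of $g_0$. ∎

## D Proofs for Section 6

*Proof of Lemma 11.* (⇒) Let $e\colon I\to J^Y$ and $r\colon J^Y\to I$ be homomorphisms with $r\circ e=\mathrm{id}$. As $e$ is injective, its coordinates show that $J$ separates $I$. Take a TGD true in $J$ and a match $g$ of its body in $I$. Extend each coordinate of $e\circ g$ to a match of the head in $J$. Together, these form a match in $J^Y$, whose image under $r$ extends $g$.

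(⇐) Let $Y$ be the set of all homomorphisms $I\to J$. The map $e(a)=(h(a))_{h\in Y}$ is an injective homomorphism $I\to J^Y$. Identify each $a$ with $e(a)$, and form the TGD whose body consists of the facts of $I$ and whose head consists of the facts of $J^Y$. A match of its body in $J$ is some $h\in Y$, and the projection to the coordinate $h$ extends it to the head. So the TGD is true in $J$, and hence in $I$. Extend the identity match of its body in $I$ to the head, and map the isolated elements of $J^Y$ arbitrarily. This gives a homomorphism $r$ with $r\circ e=\mathrm{id}$. ∎

For Lemma 12, give $c_l$ and $v_l$ the *height* $l$, and $p_l$ the height $l+1$. Every edge of a gadget increases the height by one. In the main component of $\Gamma(I)$, the vertices of height $0$ are the $a$, and those of height $\nu+2$ are the $a'$. We need three observations. The first two are variants of properties used by Bulín et al. [2015].

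**(a)** *There is a homomorphism $Q_S\to Q_{S'}$ iff $S\subseteq S'$, and it is then unique.*

Any such homomorphism preserves heights, and so fixes both ends. For $1\le l\le\nu+1$, the vertex $c_l$ is the only one of height $l$ with both an incoming and an outgoing edge, so it is fixed too. This forces $S\subseteq S'$. The images of $p_l$ and $v_l$ must be the unique out-neighbour of $c_l$ and the unique in-neighbour of $c_{l+1}$, respectively. If $S\subseteq S'$, these choices do give a homomorphism.

**(b)** *Let $S=\bigcap_{y\in Y}S_y$. The subgraph of $\prod_{y\in Y} Q_{S_y}$ induced by the tuples whose entries have equal heights has a height-preserving homomorphism to $Q_S$.*

For each $l\in\{1,\dots,\nu\}\setminus S$, choose $y_l$ with $l\notin S_{y_l}$. Send a tuple of height $l$ to $p_{l-1}$ if $y_{l-1}$ is defined and the entry at $y_{l-1}$ is $p_{l-1}$. Failing that, send it to $v_l$ if $y_l$ is defined and the entry at $y_l$ is $v_l$. Otherwise, send it to $c_l$.

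Consider an edge from height $l$ to height $l+1$. Its source has no entry $p_{l-1}$, and its target has no entry $v_{l+1}$. If $y_l$ is undefined, the edge is therefore sent to $c_l\to c_{l+1}$, which is an edge of $Q_S$. Otherwise, it is sent to its own $y_l$-coordinate, which is also an edge of $Q_S$.

**(c)** *Every homomorphism $h\colon I\to J$ induces a homomorphism $\Gamma(h)\colon\Gamma(I)\to\Gamma(J)$ that sends $a$ to $h(a)$ and $a'$ to $h(a)'$, and fixes the spare path. Every homomorphism from the main component of $\Gamma(I)$ to $\Gamma(J)$ is the restriction of some $\Gamma(h)$.*

The first claim follows from (a). For the second, note that the main component is connected and spans all heights from $0$ to $\nu+2$. So it is mapped to the main component of $\Gamma(J)$, with heights preserved. Write $h(a)$ and $\tilde h(b)'$ for the images of $a$ and $b'$. The inner vertices of a gadget form a connected set, so the gadget of $(a,b)$ is mapped into that of $(h(a),\tilde h(b))$. By (a), $S(a,b)\subseteq S(h(a),\tilde h(b))$. Equality is one of the $R_l$, so taking $a=b$ gives $h=\tilde h$. Hence $h$ is a homomorphism, and the given map is $\Gamma(h)$ by the uniqueness in (a).

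*Proof of Lemma 12.* By Lemma 8, we have $S(a,b)=\bigcap_h S(h(a),h(b))$ for all $a,b\in N$, where $h$ ranges over the homomorphisms $N\to P$. The maps $\Gamma(h)$ preserve components and heights. As equality is one of the $R_l$, they also separate distinct end vertices of gadgets, as well as inner vertices of different gadgets. Within the gadget of $(a,b)$, the vertices $p_l$ and $v_l$ are separated from the other vertices of their heights by any $h$ with $l\notin S(h(a),h(b))$. So $\Gamma(P)$ separates $\Gamma(N)$.

(⇒) Let $e=(h_y)_{y\in Y}\colon N\to P^Y$ and $r\colon P^Y\to N$ be homomorphisms with $r\circ e=\mathrm{id}$. Put $e'=(\Gamma(h_y))_{y\in Y}$. Call a vertex of $\Gamma(P)^Y$ *aligned* if its entries lie in the main component and have equal heights. The aligned vertices form a union of connected components. We define a homomorphism $r'\colon\Gamma(P)^Y\to\Gamma(N)$.

Send each tuple $\bar a=(a_y)_{y}$ of height $0$ to $r(\bar a)$, and each tuple $(b_y')_{y}$ of height $\nu+2$ to $r(\bar b)'$. Any other aligned vertex lies in the product of the gadgets of the pairs $(a_y,b_y)$, for unique $\bar a$ and $\bar b$. Since $r$ is a homomorphism, $\bigcap_yS(a_y,b_y)\subseteq S(r(\bar a),r(\bar b))$. By (b) and (a), we can map the aligned part of that product to the gadget of $(r(\bar a),r(\bar b))$. Every edge between aligned vertices lies in one of these products, and so is preserved.

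Now take a component without aligned vertices. If one of its coordinates lies on the spare path, project the component to that coordinate. Otherwise, the heights of some two coordinates differ by a non-zero constant throughout the component. The smaller of these heights lies in $\{0,\dots,\nu+1\}$ and defines a homomorphism to the spare path.

The composition $r'\circ e'$ fixes all vertices $a$ and $a'$, and maps the spare path to itself. By (a), it is the identity.

(⇐) Let $e'\colon\Gamma(N)\to\Gamma(P)^Y$ and $r'\colon\Gamma(P)^Y\to\Gamma(N)$ be homomorphisms with $r'\circ e'=\mathrm{id}$. By (c), on the main component the coordinates of $e'$ have the form $\Gamma(h_y)$. So $e=(h_y)_{y\in Y}$ is a homomorphism $N\to P^Y$. The projections $\pi_y\colon P^Y\to P$ give a homomorphism $(\Gamma(\pi_y))_{y\in Y}$ from $\Gamma(P^Y)$ to $\Gamma(P)^Y$. By (c) again, its composition with $r'$ agrees on the main component with $\Gamma(r)$, for some homomorphism $r\colon P^Y\to N$. For every $a\in N$, we then have $r(e(a))=r'(e'(a))=a$. ∎
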